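\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\Oc}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
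\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the Glasner--Lederle theorem]{Recurrence in the Lie
algebra and the Glasner--Lederle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a subgroup of a countable group $\Gamma$. It is a lower
Vietoris boomerang if, for each $\gamma\in\Gamma$, each finite subset of
$\Delta$ is conjugated into $\Delta$ by infinitely many positive powers of
$\gamma$. Glasner and Lederle proved that if $\Gamma$ is $S$-arithmetic in an
absolutely almost simple group of rank at least two over a number field, then
such a subgroup is finite and central or has finite index.

We give a short proof of the full theorem. As in the original, the last step is
Raghunathan's theorem on unipotent generators. The steps before it are replaced
by a Lie algebra argument that is the same for all root systems and for split
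and non-split groups, followed by conjugation with one diagonal matrix. No
density theorem for boomerangs and no $p$-adic Lie theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group. Its subgroups form a closed subset
$\Sub(\Gamma)$ of $\{0,1\}^\Gamma$, the Chabauty space, on which $\Gamma$ acts by
conjugation. Glasner and Lederle \cite{GL} call $\Delta\in\Sub(\Gamma)$ a
\emph{boomerang} if it is recurrent under each individual element of $\Gamma$.
They call it a \emph{lower Vietoris boomerang}, or \emph{lV-boomerang}, if it
satisfies the following one-sided version of this condition: for all
$\gamma\in\Gamma$ and all finite $F\subset\Delta$,
\begin{equation}\label{eq:rec}
\gamma^nF\gamma^{-n}\subset\Delta\qquad\text{for infinitely many }n\ge1.
\end{equation}
Normal subgroups satisfy \eqref{eq:rec}. By Poincar\'e recurrence, so do almost
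all stabilizers of a probability measure preserving action, or more generally of
an elementwise conservative one. In free groups there are many further examples
\cite{GHL}. Our subject is the following rigidity theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{thm:main}
Fix a number field $\K$ and a finite set $S$ of its places which includes the
Archimedean ones, and write $\Oc_S$ for the $S$-integers. Suppose that $\G$ is a
connected, absolutely almost simple linear algebraic $\K$-group with
$\rk_\K\G\ge2$, and that $\Gamma$ is commensurable with $\G(\Oc_S)$. Then an
lV-boomerang $\Delta<\Gamma$ is either finite and central, or satisfies
$[\Gamma:\Delta]<\infty$.
\end{theorem}

For these groups the theorem contains both the normal subgroup theorem of
Margulis \cite{Mar} and the Nevo--Stuck--Zimmer theorem \cite{SZ,NZ}. We give a
new proof, which applies without change to larger groups $\Gamma$. Say that $A$
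\emph{virtually contains} $B$ if $[B:A\cap B]<\infty$.

\begin{theorem}\label{thm:general}
With $\K$, $S$ and $\G$ as above, let $\Gamma<\G(\K)$ virtually contain
$\G(\Oc_S)$. Then every lV-boomerang of $\Gamma$ is either contained in the
center of $\G$ or virtually contains $\G(\Oc_S)$.
\end{theorem}

The center of $\G$ is finite, so Theorem \ref{thm:main} is the special case in
which $\Gamma$ is commensurable with $\G(\Oc_S)$. (Remark \ref{rem:ambient}
covers the convention under which $\Gamma$ need not lie in $\G(\K)$.) The
extension to larger groups is essentially contained in \cite[\S5]{GL}; what is
new here is the proof.

The idea is to replace $\Delta$ by the set $L$ of nilpotent elements $X$ of the
Lie algebra such that $\exp X$ has a positive power in $\Delta$. Conjugation by
the powers of a unipotent element depends polynomially on the exponent, so
infinitely many return times are as good as all of them. It follows that $L$
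meets each subalgebra of nilpotent matrices in an ideal over $\Q$. The proof
then has three steps.
\begin{enumerate}
\item If $\Delta$ is not central, then $L$ contains a nonzero root vector.
\item A single nonzero vector of $L$ in the root space of $\alpha$ puts into $L$
the \emph{entire} root space of each root $\beta\notin\Q\alpha$ at an acute angle
to $\alpha$. Hence $L$ contains all root spaces.
\item Recurrence under one diagonal matrix and its inverse takes us from
integral to $S$-integral unipotent elements. Raghunathan's theorem says that
these generate a subgroup of finite index.
\end{enumerate}

\subsection*{Comparison with earlier proofs.}
The only earlier proof of Theorem \ref{thm:main} that we know is that of
\cite{GL}; its $\SL_n(\Z)$ case is also presented in \cite{Jos}. We keep its
outline, which is to produce a unipotent element by commutators, to spread it
over the root groups, and to apply \cite{Rag}. Glasner and Lederle attribute the
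inspiration for this outline to Venkataramana \cite{Ven} and Meiri \cite{Mei}.
The theorem of \cite{Rag} concerns generators of arithmetic groups and involves
no recurrence. It is the one deep input of both proofs, and we do not reprove
it. The simplification is in the verification of its hypothesis, which occupies
Sections 4--6 of \cite{GL}.

There, the first unipotent element is obtained from an element of $\Delta$ in
the open Bruhat cell. This requires a Borel density theorem for boomerangs,
based on results of Tits and of Cutkosky--Srinivas. Our step (1) starts from an
arbitrary non-central element. Next, \cite{GL} treats split groups by separate
computations with Chevalley's commutator formula in types $A_2$, $B_2$ and
$G_2$. Non-split groups are handled with the split subgroups of Borel--Tits and
a Campbell--Hausdorff computation in type $BC_2$. Step (2) replaces all of this
by one property of $\fsl_2$-modules. Finally, the $S$-arithmetic case is deduced
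in \cite{GL} from a second density theorem, for $p$-adic Lie groups, whose proof
uses Willis' theory of tidy subgroups. Step (3) replaces this by one paragraph.

We use no result of \cite{GL}, but several ideas are taken from it. Lemma
\ref{lem:comm} is its basic commutator observation, and the passage to the
center of a unipotent group also appears there. The polynomial argument in Lemma
\ref{lem:ideal} is an elementary unipotent version of the reasoning in
\cite[\S4]{GL}. A raising operator of $\fsl_2$ is used in \cite[\S5]{GL} for one
pair of roots in type $BC_2$. Extracting a unipotent element by a commutator
inside a parabolic subgroup is a classical device in the study of normal
subgroups; see \cite{Art} for $\SL_n$ and \cite{SS} for isotropic groups. The
facts in Subsection \ref{ss:prelim} are standard (compare \cite{Sel}), and we
include their proofs.

\subsection*{Plan of the paper.}
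Section \ref{sec:boom} contains the two lemmas on recurrence along unipotent
elements. Section \ref{sec:SLn} illustrates them on $\SL_n(\Z)$ and is not used
afterwards. Theorem \ref{thm:general} is proved in Section \ref{sec:main}.

\section{Boomerang subgroups and their logarithms}\label{sec:boom}

From now on $\K$, $S$, $\G$ and $\Gamma$ are as in Theorem \ref{thm:general},
and $\Delta<\Gamma$ satisfies \eqref{eq:rec}. Let $\Oc$ be the ring of integers
of $\K$. We realize $\G$ as a $\K$-subgroup of $\GL_N$, and put $G=\G(\K)$ and
$\G(\Oc_S)=G\cap\GL_N(\Oc_S)$. Another realization gives a commensurable group.
The Lie algebra $\fg\subset M_N(\K)$ of $\G$ is simple, and the kernel of $\Ad$
is the center of $\G$.

If $X\in\fg$ is nilpotent, then $\exp(mX)\in\Gamma$ for some integer $m\ge1$:
first clear denominators to land in $\G(\Oc_S)$, then take a power. Call a
subalgebra $\fu\subset\fg$ \emph{unipotent} if it consists of nilpotent
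matrices. In that case $\exp$ is a bijection from $\fu$ onto a subgroup of $G$.

\begin{definition}
Let $L$ be the set of nilpotent $X\in\fg$ such that $\exp(mX)\in\Delta$ for some
integer $m\ge1$.
\end{definition}

\begin{lemma}\label{lem:comm}
Let $\delta\in\Delta$, let $X\in\fg$ be nilpotent, and suppose that
$X'=\Ad(\delta)X$ differs from $X$. Then for some $n\ge1$ the element
$\exp(nX')\exp(-nX)$ lies in $\Delta$ and is not central.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $\gamma=\exp(mX)\in\Gamma$, and $k\ge1$ with
$\gamma^k\delta^{-1}\gamma^{-k}\in\Delta$. For $n=mk$ we get
$\exp(nX')\exp(-nX)=\delta\gamma^k\delta^{-1}\gamma^{-k}\in\Delta$. If this
element were central, then $e^{n\ad X'}=e^{n\ad X}$. Taking logarithms would
give $\ad X'=\ad X$, and so $X'=X$.
\end{proof}

We need the following textbook form of the Mal'cev correspondence.

\begin{proposition}[{Mal'cev; see \cite[Chapter 6]{Seg}}]\label{prop:malcev}
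Let $\fu$ be a Lie algebra of nilpotent endomorphisms of a finite-dimensional
$\Q$-vector space, and let $H$ be a subgroup of $\exp\fu$. The elements
$X\in\fu$ for which $\exp X$ has a positive power in $H$ form a $\Q$-subspace.
\end{proposition}

\begin{lemma}\label{lem:ideal}
For every unipotent subalgebra $\fu\subset\fg$, the set $L\cap\fu$ is a
$\Q$-subspace and $[\fu,L\cap\fu]\subset L\cap\fu$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{prop:malcev} for $H=\Delta\cap\exp\fu$, with
$\K^N$ viewed as a $\Q$-vector space. Now let $X\in L\cap\fu$ and $Y\in\fu$.
After multiplying them by positive integers, we may assume that
$\exp X\in\Delta$ and $\exp Y\in\Gamma$. We have
$\exp(nY)\exp(X)\exp(-nY)=\exp p(n)$ for the polynomial
\[
p(n)=e^{n\ad Y}X=X+n[Y,X]+\tfrac{n^2}{2}[Y,[Y,X]]+\cdots .
\]
By \eqref{eq:rec}, $p(n)\in L\cap\fu$ for infinitely many $n$. So the image of
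$p$ in the $\Q$-vector space $\fu/(L\cap\fu)$ has infinitely many zeros, and all
its coefficients vanish. In particular $[Y,X]\in L\cap\fu$.
\end{proof}

\section{The example of \texorpdfstring{$\SL_n(\Z)$}{SL(n,Z)}}\label{sec:SLn}

Let $\Gamma<\SL_n(\Q)$ be commensurable with $\SL_n(\Z)$, where $n\ge3$, and
suppose that $\delta\in\Delta$ is not scalar. Choose a column vector $v$ with
$\delta v\notin\Q v$, and a nonzero row vector $f$ with $fv=f\delta v=0$. The
matrices $X=vf$ and $X'=\delta X\delta^{-1}$ have different images. Both are
strictly upper triangular in any basis that begins with $\delta v,v$, and we
work in such a basis.

By Lemma \ref{lem:comm}, $L$ contains a nonzero strictly upper triangular
matrix. By Lemma \ref{lem:ideal}, it then contains the matrix unit $E_{1n}$. For
distinct $i,j,k$, the units $E_{ij}$ and $E_{jk}$ generate a unipotent
subalgebra. So if either of them is in $L$, then so is their bracket $E_{ik}$.
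Starting from $E_{1n}$, this gives all $E_{ij}$ with $i\ne j$. Thus $\Delta$
contains a positive power of each matrix $1+E_{ij}$, and such powers generate a
finite index subgroup of $\SL_n(\Z)$ by \cite{Tits}. Hence
$[\Gamma:\Delta]<\infty$.

\section{Proof of the theorem}\label{sec:main}

We first recall some structure theory \cite[\S\S18--22]{Bor},
\cite[\S\S4--5]{BT}. The group $G$ is Zariski dense in $\G$. A maximal
$\K$-split torus $\T<\G$, with Lie algebra $\ft$, gives a weight decomposition
\[
\fg=\fg_0\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha .
\]
Here $\Phi$ is an irreducible, possibly non-reduced, root system of rank
$\rk_\K\G\ge2$. We regard roots also as linear forms on $\ft$, and we use the
Weyl-invariant scalar product $(\cdot,\cdot)$ on roots that is dual to the
Killing form $\kappa$ on $\ft$.

For a cocharacter $\lambda$ of $\T$ that is orthogonal to no root, put
\[
\fu_\lambda=\bigoplus_{\langle\alpha,\lambda\rangle>0}\fg_\alpha,
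\qquad U_\lambda=\exp\fu_\lambda .
\]
We call the unipotent subalgebras $\fu_\lambda$ the \emph{chamber algebras} of
$\T$. If a set of roots lies in an open half-space, then the corresponding root
spaces lie in a common chamber algebra. The chamber algebras of $\T$ are exactly
the Lie algebras of the unipotent radicals of the minimal parabolic
$\K$-subgroups containing $\T$. Any two parabolic $\K$-subgroups contain a common
maximal $\K$-split torus \cite[4.18]{BT}. Therefore \emph{any two chamber
algebras in $\fg$ are chamber algebras of one and the same torus.}

For an ideal $\fa$ of $\Oc$ or of $\Oc_S$, write
$U_\lambda(\fa)=\{u\in U_\lambda\mid u-1\in M_N(\fa)\}$.

\begin{theorem}[{Raghunathan \cite[Theorem 1.2]{Rag}}]\label{thm:Rag}
For every nonzero ideal $\fa$ of $\Oc_S$, the groups $U_\lambda(\fa)$ and
$U_{-\lambda}(\fa)$ generate a subgroup of finite index in $\G(\Oc_S)$.
\end{theorem}

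In \cite{Rag} this is stated for simply connected $\G$, and with a smaller set
of generators, namely the elements of these two groups that lie in root groups.
For general $\G$, let $\pi\colon\tilde\G\to\G$ be the simply connected cover.
The entries of $\pi(u)-1$ are polynomials without constant term in the entries
of $u-1$. So $\pi$ maps the corresponding groups $\tilde U_{\pm\lambda}(d\fa)$
into $U_{\pm\lambda}(\fa)$, where $d$ is a common denominator of the
coefficients. The statement follows because $\pi(\tilde\G(\Oc_S))$ is
commensurable with $\G(\Oc_S)$ \cite[\S5.4]{PR}.

\subsection{Preliminaries on roots}\label{ss:prelim}
This subsection does not involve $\Gamma$ or $\Delta$.

\begin{lemma}\label{lem:lie}
Let $\T$ be a maximal $\K$-split torus and let $\alpha\in\Phi$.
\begin{enumerate}
\item\label{it:center} The center of a chamber algebra $\fu_\lambda$ of $\T$ lies
in a single root space.
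\item\label{it:gen} The root spaces $\fg_\beta$ with $\beta\notin\Q\alpha$
generate the Lie algebra $\fg$.
\item\label{it:onto} If $0\ne X\in\fg_\alpha$ and $\beta\in\Phi$ satisfies
$(\alpha,\beta)>0$, then $[X,\fg_{\beta-\alpha}]=\fg_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:center}) The center is $\T$-invariant, so it is spanned by root vectors.
Suppose that $0\ne X\in\fg_\beta$ commutes with $\fu_\lambda$. The ideal
generated by $X$ is $\fg$. By the Poincar\'e--Birkhoff--Witt theorem it equals
$\mathcal U(\fu_{-\lambda})\,\mathcal U(\fg_0)X$, where $\mathcal U$ denotes the
enveloping algebra. Hence $\beta$ is the unique root at which
$\langle\cdot,\lambda\rangle$ is maximal.

(\ref{it:gen}) These root spaces are permuted among themselves under brackets
with $\fg_0$ and with the remaining root spaces, in the sense that their sum is
stable. So the subalgebra they generate is an ideal. It is nonzero because
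$\Phi$ has rank at least two.

(\ref{it:onto}) We use the Jacobson--Morozov theorem in the following form
\cite[VIII, \S11, no.~2]{Bou}: there is an $H\in[X,\fg]$ with $[H,X]=2X$, and for
every such $H$ the pair $X,H$ extends to an $\fsl_2$-triple. Write $H=[X,Y]$.
Replacing $Y$ by its component in $\fg_{-\alpha}$ preserves the equation
$[H,X]=2X$, so we may assume that $H\in\fg_0$. The triple integrates to a
$\K$-homomorphism $\SL_2\to\G$, so $\K H$ is the Lie algebra of a $\K$-split
torus. This torus commutes with $\T$, and by maximality it lies in $\T$. Thus
$H\in\ft$.

For $A\in\ft$ we have
$\kappa(A,H)=\kappa([A,X],Y)=\alpha(A)\kappa(X,Y)$. So $H$ is a multiple of the
vector dual to $\alpha$, and since $\alpha(H)=2$ we obtain
\[
\beta(H)=2(\alpha,\beta)/(\alpha,\alpha)>0 .
\]
In a finite-dimensional $\fsl_2$-module, every $H$-eigenvector with positive
eigenvalue lies in the image of $X$. Hence $\fg_\beta\subset[X,\fg]$, and
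comparing weights gives the claim.
\end{proof}

Call two roots \emph{adjacent} if they are not proportional and their scalar
product is positive.

\begin{lemma}\label{lem:connected}
The adjacency graph on $\Phi$ is connected.
\end{lemma}

\begin{proof}
Consider a plane spanned by two roots that are neither proportional nor
orthogonal. It meets $\Phi$ in an irreducible root system of rank two. In such a
system, roots on neighboring rays form an angle of at most $\pi/3$, so all roots
in the plane lie in one component of the graph. Since $\Phi$ is irreducible of
rank at least two, every root lies in such a plane, and so proportional roots
also lie in one component. Thus distinct components are orthogonal, and by
irreducibility there is only one.
\end{proof}

\subsection{Commutators produce a root vector}

\begin{proposition}\label{prop:one}
If $\Delta$ is not central, then $L\cap\fg_\alpha\ne0$ for some maximal
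$\K$-split torus $\T$ and some root $\alpha$ of $\T$.
\end{proposition}

\begin{proof}
Take $\delta\in\Delta$ with $\Ad(\delta)\ne1$. The centers of all the chamber
algebras span a nonzero $\Ad(G)$-invariant subspace of $\fg$. This is an ideal,
because $G$ is Zariski dense, so it equals $\fg$. Hence some chamber algebra
$\fu$ has a central element $X$ with $X'=\Ad(\delta)X\ne X$. Choose $\T$ so that
both $\fu$ and $\Ad(\delta)\fu$ are chamber algebras of $\T$. By Lemma
\ref{lem:lie}(\ref{it:center}), $X\in\fg_\alpha$ and $X'\in\fg_{\alpha'}$ for
some roots $\alpha,\alpha'$. Lemma \ref{lem:comm} gives a non-central element
\[
c=\exp(nX')\exp(-nX)\in\Delta .
\]
We claim that $\Delta\cap U_\lambda$ is nontrivial for some $\lambda$.

\smallskip\noindent\emph{Case 1: $\alpha'\notin\Q\alpha$.}
Choose $\lambda$ positive on $\alpha$ and $\alpha'$. Then $c\in U_\lambda$.

\smallskip\noindent\emph{Case 2: $\alpha'\in\Q\alpha$.}
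Since $\Ad(c)\ne1$, Lemma \ref{lem:lie}(\ref{it:gen}) provides a root
$\beta\notin\Q\alpha$ and a vector $Y\in\fg_\beta$ with $Y'=\Ad(c)Y\ne Y$. As
$\Ad(c)=e^{n\ad X'}e^{-n\ad X}$, all weights occurring in $Y'$ lie on the line
$\beta+\Q\alpha$. This line misses the origin, so we can choose $\lambda$
positive on all roots that lie on it. Then $Y,Y'\in\fu_\lambda$. Lemma
\ref{lem:comm}, applied to $c$ and $Y$, gives a nontrivial element of
$\Delta\cap U_\lambda$.

\smallskip
In both cases $L\cap\fu_\lambda\ne0$. By Lemma \ref{lem:ideal}, this set is
stable under brackets with the nilpotent Lie algebra $\fu_\lambda$. It therefore
contains a nonzero central element of $\fu_\lambda$, which is a root vector by
Lemma \ref{lem:lie}(\ref{it:center}).
\end{proof}

For the rest of the proof, $\Delta$ is not central and $\T$ is the torus given
by Proposition \ref{prop:one}.

\subsection{From one root vector to all root spaces}

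\begin{proposition}\label{prop:all}
Every chamber algebra of $\T$ is contained in $L$.
\end{proposition}

\begin{proof}
Let $0\ne X\in L\cap\fg_\alpha$ and let $\beta$ be adjacent to $\alpha$. Since
$\alpha$ and $\beta-\alpha$ are linearly independent, $X$ and
$\fg_{\beta-\alpha}$ lie in a common chamber algebra. Lemmas
\ref{lem:lie}(\ref{it:onto}) and \ref{lem:ideal} give
\[
\fg_\beta=[X,\fg_{\beta-\alpha}]\subset L .
\]
By Proposition \ref{prop:one} and Lemma \ref{lem:connected}, repeating this step
shows that $L$ contains every root space. Finally, $L\cap\fu_\lambda$ is closed
under addition by Lemma \ref{lem:ideal}, so it equals $\fu_\lambda$.
\end{proof}

\subsection{Integral points}
Fix a chamber algebra $\fu_\lambda$ of $\T$ and write $U=U_\lambda$. After a
change of basis of $\K^N$, we may assume that $\T$ is diagonal, say
$\lambda(x)=\diag(x^{a_1},\dots,x^{a_N})$. A matrix in $\fu_\lambda$ can have a
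nonzero $(i,j)$ entry only if $a_i>a_j$, and hence
\begin{equation}\label{eq:entries}
u\in U,\quad (u-1)_{ij}\ne0\quad\Longrightarrow\quad a_i>a_j .
\end{equation}
Up to reordering the basis, $U(\Oc)$ is thus a subgroup of the unitriangular
group over $\Oc$. So $U(\Oc)$ and all its subgroups are finitely generated and
nilpotent.

\begin{lemma}\label{lem:integral}
There is an integer $q\ge1$ with $U(q\Oc)\subset\Delta$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:all}, $\Delta$ contains a positive power of each
element of $U(\Oc)$. So $\Delta\cap U(\Oc)$ has finite index in $U(\Oc)$: it is
subnormal, and the factors of a subnormal chain above it are finitely generated
nilpotent torsion groups, hence finite. Let $m$ be the index of its normal core.
Then $v^m\in\Delta$ for all $v\in U(\Oc)$. Let $q$ be a common denominator of
the numbers $\binom{1/m}{k}$ with $k<N$. For $u\in U(q\Oc)$, the element
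\[
v=\exp\bigl(\tfrac1m\log u\bigr)=\sum_{k<N}\binom{1/m}{k}(u-1)^k
\]
lies in $U(\Oc)$, and so $u=v^m\in\Delta$.
\end{proof}

\subsection{\texorpdfstring{$S$}{S}-integral points}

\begin{lemma}\label{lem:Sintegral}
With $q$ as in Lemma \ref{lem:integral}, we have $U(q\Oc_S)\subset\Delta$.
\end{lemma}

\begin{proof}
The class number of $\K$ is finite, so $\Oc_S=\Oc[1/s]$ for some nonzero
$s\in\Oc$. Then $t=\lambda(s)$ lies in $\G(\Oc_S)$. Replacing $s$ by a power, we
may assume that $t\in\Gamma$. Let $u\in U(q\Oc_S)$. The $(i,j)$ entry of
$t^nut^{-n}-1$ is $s^{n(a_i-a_j)}(u-1)_{ij}$, so \eqref{eq:entries} shows that
\[
u\in t^{-n}U(q\Oc)t^{n}\qquad\text{for all large }n .
\]
On the other hand, apply \eqref{eq:rec} to $\gamma=t^{-1}$ and to a finite
generating set of $U(q\Oc)\subset\Delta$. This gives
\[
t^{-n}U(q\Oc)t^{n}\subset\Delta\qquad\text{for infinitely many }n .
\]
Hence $u\in\Delta$.
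\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Suppose that $\Delta$ is not central. Applying Lemma \ref{lem:Sintegral} to
$\lambda$ and to $-\lambda$, we find an integer $q\ge1$ such that $\Delta$
contains both $U_\lambda(q\Oc_S)$ and $U_{-\lambda}(q\Oc_S)$. By Theorem
\ref{thm:Rag}, $\Delta$ virtually contains $\G(\Oc_S)$. If $\Gamma$ is
commensurable with $\G(\Oc_S)$, it follows that $[\Gamma:\Delta]<\infty$.
\end{proof}

\begin{remark}\label{rem:ambient}
One may also read Theorem \ref{thm:main} with $\Gamma<\G(A)$, where $A$ is an
extension field of $\K$ or the product $\prod_{v\in S}\K_v$. This case reduces to
the one just proved. Let $\gamma\in\Gamma$ and let $X\in\fg$ be nilpotent. By
commensurability, some positive power of $\gamma\exp(X)\gamma^{-1}$ lies in $G$,
so $\Ad(\gamma)X\in\fg$. Since nilpotent elements span $\fg$, the group
$\Ad(\Gamma)$ consists of $\K$-points of the adjoint group. It is $S$-arithmetic
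there by \cite[\S5.4]{PR}. Condition \eqref{eq:rec} passes to
$\Ad(\Delta)<\Ad(\Gamma)$ by lifting $\gamma$ and $F$. Hence $\Ad(\Delta)$ is
trivial or has finite index in $\Ad(\Gamma)$. As the kernel of $\Ad$ is finite
and central, $\Delta$ is finite and central or has finite index in $\Gamma$.
\end{remark}

\end{document}
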